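\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hdg}{\boldsymbol{\rho}^{\square}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ev}{\operatorname{ev}}

\title{A homotopy $\omega$-groupoid of a space:\\ the van Kampen theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown, Kamps and Porter proved a van Kampen theorem for the homotopy double groupoid of a Hausdorff space. We extend it to all dimensions and all spaces. We construct a strict homotopy $\omega$-groupoid which turns every open cover into a coequaliser, and whose 2-dimensional quotient, for a Hausdorff space, is their double groupoid. For a $T_1$ space it carries the fundamental groupoid and the homology of the universal covers.

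Its generators are singular cubes marked with a scale. We show that singular cubes alone cannot serve: every additive function of singular squares is a homotopy invariant, and hence every $\omega$-groupoid which is a quotient of the singular cubical complex is 2-dimensional.\footnote{KEY WORDS: $\omega$-groupoid, crossed complex, thin element, van Kampen theorem, reversible counter machine.\\ MATH SUBJECT CLASSIFICATION: 18N30, 20L05, 55Q05, 55U10.}
\end{abstract}

\section*{Introduction}

The van Kampen theorem for the fundamental groupoid \cite{Br67} can be read as the preservation of a colimit. Let $\cU$ be a family of subsets whose interiors cover a space $X$. For a functor $E$ on spaces, the inclusions give a diagram
\begin{equation}\label{coeq}
\bigsqcup_{(U,V)\in\cU^2}E(U\cap V)\;\overset{a}{\underset{b}{\rightrightarrows}}\;\bigsqcup_{U\in\cU}E(U)\overset{c}{\longrightarrow}E(X).
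\end{equation}
When $E$ is the fundamental groupoid this is a coequaliser, with no assumption on $X$ or on the intersections.

The higher dimensional theorems of Brown and Higgins \cite{BH2} and of Brown and Loday \cite{BL} concern filtered spaces and cubes of spaces, and need connectivity assumptions. Lurie's theorem for the singular complex \cite[Theorem A.1.1]{Lu} needs none, but gives a homotopy colimit. For a strict nonabelian invariant of a space alone, the strongest result we know is that of Brown, Kamps and Porter \cite[Theorem 4.1]{BKP}: if $X$ is Hausdorff, then \eqref{coeq} is a coequaliser for the homotopy double groupoid $\hdg$ of \cite{HKK,BHKP}. They expected an extension to higher dimensions, but lacked suitable absolute higher homotopy groupoids; the same lack is noted in \cite{Br09}. A different double groupoid, modelling the 2-type of any space, is given in \cite{CHR}.

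We define a functor $\varrho$ from spaces to cubical $\omega$-groupoids with connections, and prove the following.

\medskip
\noindent\textbf{Theorem \ref{vk} [van Kampen theorem in all dimensions]} \emph{For every space $X$ and every family $\cU$ whose interiors cover $X$, diagram \eqref{coeq} with $E=\varrho$ is a coequaliser of $\omega$-groupoids.}
\medskip

If $X$ is Hausdorff, the 2-dimensional quotient of $\varrho(X)$ is $\hdg(X)$ (Theorem \ref{compare}), so this contains the theorem of \cite{BKP}. If $X$ is $T_1$, then $\varrho(X)$ has the fundamental groupoid of $X$, and in every dimension $n\geq2$ the homology of its universal covers (Theorem \ref{type}). No extension of $\hdg$ can do this for all $T_0$ spaces (Example \ref{finite}), but a variant $\varrho'$, which differs from $\hdg$ already on paths, does it for all spaces. The same method gives a strict van Kampen theorem for a simplicial groupoid which models the whole weak homotopy type (Theorem \ref{simp}).

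One would like more, namely that the elements of $\varrho(X)$ be classes of singular cubes, composed by gluing, as those of $\hdg(X)$ are. Our second main result shows that no construction of this kind gets past dimension 2.

\medskip
\noindent\textbf{Theorem \ref{rigid} and Corollary \ref{nogo}} \emph{Let $X$ be any space. A function from singular squares in $X$ to an abelian group which is additive for both compositions is invariant under homotopy rel boundary. A map from the singular cubical complex of $X$ to an $\omega$-groupoid which preserves connections and compositions takes every cube of dimension at least $3$ to a thin element.}
\medskip

We comment on the origins of the proofs. The functor $\varrho$ is a colimit over repeated subdivision. This is a nonabelian form of the device which makes singular chains into a cosheaf \cite[Chapter VI]{Bre}; see also \cite[Example 2.35]{Jo}. With this definition the coequaliser property has a short proof, by the subdivision argument of \cite{BH2,BKP}. The work lies in identifying $\varrho(X)$, for which we need a lemma on maps of graphs.

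The proof of Theorem \ref{rigid} is of another kind. It constructs a finite family of continuous squares, some parts of which are rescaled copies of other parts, by letting a reversible two-counter machine act on its own description. Reversible computation is due to Bennett \cite{Be} and, for two counters, to Morita \cite{Mor}. Machines were represented by piecewise affine maps of a square by Moore \cite{Moo}, and self-simulation is used as in \cite{DRS}. A related phenomenon for paths was found by Brazas, Conner, Fabel and Kent \cite{BCFK}: backtracking along $\mathbb R$-trees generates all homotopies. We defer this proof to section \ref{proof}, which is independent of sections 1--4.

\section{$\omega$-groupoids and thin elements: definitions and conventions}

A \emph{cubical map} preserves faces $\partial_i^\pm$ and degeneracies $\varepsilon_i$. We write $RX$ for the singular cubical set of $X$. It also has compositions $+_i$, and connections $\Gamma_i$ induced by $\max(t_i,t_{i+1})$. Evaluation $\ev:|RX|\to X$ is a weak homotopy equivalence \cite{Ci,BHS}.

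An \emph{$\omega$-groupoid} is a strict cubical $\omega$-groupoid with connections. We write $[x_a]$ for the composite of an array. The following facts are due to Brown and Higgins \cite{BH1,BH2}; see also \cite{BHS}.

\begin{enumerate}[(F1)]
\item There is an equivalence $\gamma$ from $\omega$-groupoids to crossed complexes. A crossed complex $C$ has a fundamental groupoid $\pi_1C=C_1/\delta C_2$ and homology groups $H_n(C,x)$ for $n\geq2$. For $n\geq3$ the groups $C_n(x)$ are abelian, and $\pi_1C$ acts on them. A \emph{weak equivalence} is a morphism inducing an equivalence on $\pi_1$ and isomorphisms on all $H_n$.

\item An element is \emph{thin} if it is a composite of degenerate elements, connections and their inverses. A thin element is determined by any choice of all but one of its faces. For $n\geq2$ there is a folding map $\Phi:G_n\to(\gamma G)_n$, with $\Phi x$ based at the last vertex of $x$, such that $\Phi x=0$ if and only if $x$ is thin. For $n\geq3$ we have $\Phi(x+_iy)=(\Phi x)^e+\Phi y$, where $e$ is the edge of $y$ in direction $i$ which ends at the last vertex.

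\item A filtered space $Y_*$ with $Y_0$ discrete has an $\omega$-groupoid $\rho Y_*$ of filtered homotopy classes of filtered cubes. The crossed complex $\gamma\rho Y_*$ is $\Pi Y_*$, which consists of $\pi_1(Y_1,Y_0)$ and the groups $\pi_n(Y_n,Y_{n-1},y)$. If $K$ is a cubical set and $|K|$ has its skeletal filtration, then $\rho|K|$ is the free $\omega$-groupoid on $K$, and $\Pi|K|$ is free on the folded nondegenerate cubes.

\item Call $G$ \emph{2-dimensional} if all its elements of dimension at least 3 are thin. Such $\omega$-groupoids are equivalent to double groupoids with connections, and we identify the two. Their 3-cubes are the commutative 3-shells. A cubical map into one is the same as a map in dimensions at most 2 which takes the boundary of every 3-cube to a commutative shell. They form a reflective subcategory. The reflection $G\mapsto G^{(2)}$ replaces $C_2$ by $C_2/\delta C_3$, and $C_n$ by $0$ for $n\geq3$.
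\end{enumerate}

We also recall the definition of $\hdg(X)$ for $X$ Hausdorff (\cite{BHKP}, \cite[\S3]{BKP}). A square is \emph{geometrically thin} if it factors through a map from $I^2$ to a finite tree which is piecewise linear (PL) on $\partial I^2$. The edges of $\hdg(X)$ are paths modulo geometrically thin homotopies rel end points. Its squares are singular squares modulo homotopies rel vertices whose four side faces are geometrically thin. We denote classes by $\{u\}$. The operations are induced by those of $RX$. The class of a geometrically thin square is thin, and the boundary of a singular 3-cube gives a commutative shell.

\section{Tree-like cubes}

A \emph{graph} is a compact polyhedron of dimension at most 1.

\begin{definition}
A cube $u:I^n\to X$ is \emph{tree-like} if $u=pg$, where $g:I^n\to J$ is a PL map to a graph and $p:J\to X$ is continuous. These cubes form a cubical subset $TX$ of $RX$.
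\end{definition}

All points and paths are tree-like, and so is the composite of a tree-like cube with a PL map of cubes. We may take $g$ surjective, so a tree-like cube which lies in $U\subseteq X$ is tree-like in $U$. Lifting $g$ to the universal cover of $J$ shows that tree-like squares are geometrically thin.

The next lemma takes the place of the result on pushouts of trees over a Hausdorff space in \cite{HKK}. The count of families of finite orbits in its proof is borrowed from Imanishi's theorem on systems of isometries; see \cite{GLP}.

\begin{lemma}\label{graph}
Let $X$ be a $T_1$ space, $J$ a graph and $p:J\to X$ a map. Let $g,h:P\to J$ be PL maps from a compact polyhedron with $pg=ph$. Then $p=p'\pi$, where $\pi:J\to J'$ is a PL map to a graph, $p'$ is continuous, and $\pi g=\pi h$.
\end{lemma}

\begin{proof}
Triangulate the image of $(g,h):P\to J\times J$ so that each simplex lies affinely in a product of closed cells of $J$. Call a 1-simplex \emph{sloping} if both its projections are injective. It is then the graph of an affine bijection $\psi$ between segments, with $p\psi=p$. On the projections of any other simplex $p$ is constant. For a 2-simplex this holds because its interior is a union of small rectangles and the fibres of $p$ are closed.

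Let $Z$ be the union of the vertices of $J$ and the projections of all the non-sloping simplices. Then $Z$ is a subpolyhedron, it contains the ends of the domains of the $\psi^{\pm1}$, and $p(Z)$ is finite. A \emph{word} is a composite, possibly empty, of maps $\psi^{\pm1}$. Each $\psi^{\pm1}$ is defined on all or none of an interval missing $Z$. Hence, if $O\subseteq J\setminus Z$ is open and invariant, a word defined at a point of a component of $O$ maps that component affinely onto a component.

Let $W$ be the set of points $x$ such that no word carries $x$ into $Z$, and the words defined at $x$ have only finitely many germs there. This set is open and invariant.

We claim that $W$ contains the open invariant set $O=J\setminus p^{-1}p(Z)$. Let $x$ lie in the component $A$ of $O$. Every image of $A$ under a word meets $p^{-1}p(x)$ and has its ends in $p^{-1}p(Z)$. These two closed sets are disjoint, so the lengths of the images are bounded away from zero, and there are finitely many images. There are only two affine bijections between two intervals, so $x\in W$.

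We claim next that $W$ has finitely many components. A component $A$ has finitely many images under words. Suppose that none of them has an end in $Z$, and let $e$ be an end of $A$. By induction on length, a word is defined at $e$ if and only if it is defined on $A$, and it then takes $e$ to an end of an image of $A$. So $e\in W$, which is absurd. Thus each finite family of images includes a component with an end in $Z$. There are only finitely many such components, and the claim follows.

So $J\setminus W$ is a subpolyhedron on which $p$ takes finitely many values, and is therefore locally constant. Identify two points of $J\setminus W$ if they have the same image in $X$, and two points of $W$ if a word carries one to the other. If each component of $W$ is cut at its midpoint, the second rule glues edges by affine bijections, and none to itself. So the quotient is a graph $J'$, the quotient map $\pi$ is PL, and $p$ factors continuously through it. Finally, $g(t)$ and $h(t)$ have the same image in $X$, and either both lie in $Z$ or they are related by some $\psi$. In both cases $\pi$ identifies them.
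\end{proof}

\begin{proposition}\label{aspherical}
If $X$ is $T_1$, then $A=|TX|$ has $\pi_2A=0$ at every base point, and every covering space $\tilde A$ of $A$ has $H_n\tilde A=0$ for $n\geq2$.
\end{proposition}

\begin{proof}
For a graph $J$, let $R^{PL}J$ be the cubical set of PL cubes in $J$. Relative simplicial approximation \cite{Ze}, applied to the nondegenerate cubes in order of dimension, deforms $RJ$ onto $R^{PL}J$. So $|R^{PL}J|$ is homotopy equivalent to $J$.

Let $K\subseteq TX$ have finitely many nondegenerate cubes. Taking a disjoint union of graphs, lift all of these to PL cubes in one graph $J$ over $X$. The lifts define a cubical map $K\to R^{PL}J$ provided finitely many equations between PL cubes hold. These equations hold after mapping to $X$, so by Lemma \ref{graph} they hold after a change of $J$. Hence the inclusion in $A$ of any finite subcomplex factors through a space of the homotopy type of a graph. Both assertions follow, since spheres and cycles are compact.
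\end{proof}

\section{The homotopy $\omega$-groupoid $\varrho(X)$}

\subsection{Scaled maps}

The \emph{parts of order $m$} of a singular $n$-cube $u$ are its restrictions $u_a$ to the $2^{mn}$ equal subcubes, rescaled to $I^n$.

\begin{definition}
A \emph{scaled map} from $RX$ to an $\omega$-groupoid $G$ is a sequence of cubical maps $f_0,f_1,\ldots:RX\to G$ such that
\begin{equation}\label{scale}
f_k(u)=[f_{k+1}(u_a)]
\end{equation}
for all $k$ and $u$, where the $u_a$ are the parts of order 1. It is \emph{tree-thin} if $f_k(u)$ is thin for every tree-like $u$ of dimension at least 2. We define $\varrho(X)$ to be the target of the universal tree-thin scaled map, and $\varrho'(X)$ to be the target of the universal scaled map.
\end{definition}

Here is a construction of both. Let $Y=|RX|$, with characteristic maps $\chi_u$. Put $A=|TX|$ in the case of $\varrho$, and $A=Y^1$ in the case of $\varrho'$. Filter $Y$ by
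\[
Y_0=Y^0,\qquad Y_n=A\cup Y^n\quad(n\geq1).
\]
By Whitehead's theorem on free crossed modules \cite{Wh} and the relative Hurewicz theorem, $\Pi Y_*$ is freely generated over $\pi_1(A,Y^0)$ by the cells not in $A$. It is therefore obtained from the free crossed complex $\Pi|RX|$ by killing the cells of $A$ of dimension at least 2. By (F2) and (F3), morphisms $\rho Y_*\to G$ correspond to cubical maps $RX\to G$ which make those cells thin.

The glued maps $[\chi_{u_a}]:I^n\to Y$, formed from the parts of order 1, are compatible with faces and degeneracies. They define a cellular map $\sigma:Y\to Y$ with $\sigma\chi_u=[\chi_{u_a}]$. It fixes the vertices, takes $A$ into $A$, and satisfies $\ev\sigma=\ev$. Equation \eqref{scale} now reads $f_k=f_{k+1}\sigma$. So the required universal object is
\begin{equation}\label{colim}
\operatorname{colim}\bigl(\rho Y_*\overset{\sigma}{\longrightarrow}\rho Y_*\overset{\sigma}{\longrightarrow}\cdots\bigr).
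\end{equation}
Its objects are the points of $X$, and it is functorial in $X$.

\subsection{Homotopy invariants}

Let $\tilde Y_x$ be the universal cover of $Y=|RX|$ at $x$. If $X$ is a CW-complex, this is homotopy equivalent to the universal cover of $X$ at $x$.

\begin{theorem}\label{type}
If $X$ is $T_1$, the natural morphism $\Pi|RX|\to\gamma\varrho(X)$ given by $f_0$ is a weak equivalence. Thus
\[
\pi_1\gamma\varrho(X)\cong\pi_1X,\qquad H_n(\gamma\varrho(X),x)\cong H_n(\tilde Y_x)\quad(n\geq2),
\]
and in particular $H_2(\gamma\varrho(X),x)\cong\pi_2(X,x)$. The same holds for $\varrho'(X)$ when $X$ is any space.
\end{theorem}

\begin{proof}
In both cases $A$ satisfies the conclusion of Proposition \ref{aspherical}, since $Y^1$ is 1-dimensional. We compute the invariants of $\Pi Y_*$. Its fundamental groupoid is that of $Y_2$ on $Y^0$, and so that of $Y$. Since $\pi_2A=0$, the kernel of $\pi_2(Y_2,A)\to\pi_1A$ is $\pi_2Y_2$. Dividing by the image of $\pi_3(Y_3,Y_2)$ gives $H_2(\Pi Y_*)=\pi_2Y$.

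Use tildes for inverse images in $\tilde Y_x$. For $n\geq3$ we have $\pi_n(Y_n,Y_{n-1})=H_n(\tilde Y_n,\tilde Y_{n-1})$. Also $\pi_2Y_2=H_2\tilde Y_2$ injects into $H_2(\tilde Y_2,\tilde A)$, because $H_2\tilde A=0$. So for $n\geq3$ the group $H_n(\Pi Y_*)$ is the cellular homology $H_n(\tilde Y_x,\tilde A)$. This equals $H_n\tilde Y_x$, because $H_n\tilde A=H_{n-1}\tilde A=0$.

These identifications are natural for filtered maps. Hence $\Pi|RX|\to\Pi Y_*$ is a weak equivalence. So is the morphism induced by $\sigma$, since $\ev\sigma=\ev$. As $\pi_1$ and $H_n$ commute with the colimit \eqref{colim}, the result follows.
\end{proof}

\subsection{The 2-dimensional quotient}

\begin{theorem}\label{compare}
For $X$ Hausdorff there is a natural isomorphism $\varrho(X)^{(2)}\cong\hdg(X)$.
\end{theorem}

\begin{proof}
Put $D=\varrho(X)^{(2)}$, and let $f_k:RX\to D$ be the canonical maps. By (F4), $u\mapsto\{u\}$ defines a tree-thin scaled map to $\hdg(X)$ which is independent of $k$. It induces $\kappa:D\to\hdg(X)$. We construct an inverse.

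Fix $k$. Five faces of a commutative shell determine the sixth, so squares which are homotopic rel boundary have the same image under $f_k$. A geometrically thin square is homotopic rel boundary to a tree-like one, by PL approximation in the tree, so its image is thin. A thin square with two opposite identity edges is an identity. It follows that $f_k$ is constant on the classes of paths, and then on the classes of squares, which define $\hdg(X)$. We obtain a cubical map $j_k:\hdg(X)\to D$. It preserves connections, since thin squares are determined by their boundaries.

To see that $j_k$ preserves compositions, let $\mu(s,t)=\max(t,(s+t)/2)$. If $w=u+v$ is a composite of paths, the tree-like square $w\mu$ has edges $w$, $v$, $u$ and a constant. Its image has commuting boundary, so $f_kw=f_ku+f_kv$. If $w=u+_1v$ is a composite of squares, compare the cubes
\[
f_k\bigl(w(\mu(s,t),r)\bigr)\qquad\text{and}\qquad\Gamma_1f_ku+_2\varepsilon_1f_kv
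\]
of $D$. They have the same faces $\partial_1^+$ and $\partial_2^\pm$. Their faces $\partial_3^\pm$ are thin with the same boundaries, and so agree. Hence their faces $\partial_1^-$ agree, that is, $f_kw=f_ku+_1f_kv$. For $+_2$ use $w(r,\mu(s,t))$ and $\Gamma_2f_ku+_3\varepsilon_2f_kv$.

So each $j_k$ is a morphism, and $j_k\{u\}=[j_{k+1}\{u_a\}]=j_{k+1}\{u\}$. The common value $j$ satisfies $\kappa j=1$, and $j\kappa=1$ holds on the generators.
\end{proof}

The separation axiom in Theorem \ref{type} is the price of agreeing with $\hdg$.

\begin{example}\label{finite}
Let $C$ be the four-point model of the circle, with a weak equivalence $S^1\to C$ \cite{Mc}. Add two points $x_0,x_1$ to get a $T_0$ space $X$, whose open sets are those of $C$, the sets $C\cup\{x_i\}$, and $X$. Let $h$ be a PL homeomorphism of $I$ with $h(t)>t$ on $(0,1)$. The map $(0,1)\to(0,1)/h\cong S^1\to C$ extends to a path $a$ from $x_0$ to $x_1$, with $ah=a$.

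Put $g(s,t)=(1-s)t+sh(t)$. Then $ag=vk$, where $k:I^2\to S^2$ identifies the edges $s=0,1$ and collapses each of the other two. The map $v:S^2\to X$ is a weak equivalence over $C$ and over each $C\cup\{x_i\}$, and so is a weak equivalence.

Now $\{g\}$ is an identity in $\hdg(I)$, while $\{k\}$ differs from an identity in $\hdg(S^2)$ by a generator of $\pi_2S^2$. If a functor $E$ to double groupoids with connections extends $\hdg$, then $E(v)\{k\}=E(a)\{g\}$, so $E(v)$ kills this generator. Hence $H_2$ of $E$ is not naturally isomorphic to $\pi_2$, even on $T_0$ spaces.
\end{example}

\section{The van Kampen/coequaliser theorem}

Let $X$ be any space, and $\cU$ a family of subsets whose interiors cover $X$. Call a singular cube or simplex \emph{small} if it lies in a member of $\cU$.

\begin{theorem}[van Kampen theorem in all dimensions]\label{vk}
For $E=\varrho$, and for $E=\varrho'$, diagram \eqref{coeq} is a coequaliser in the category of $\omega$-groupoids.
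\end{theorem}

\begin{proof}
Let $f:\bigsqcup_U\varrho(U)\to G$ satisfy $fa=fb$. It gives tree-thin scaled maps $RU\to G$ which agree on the intersections. So $f_k(u)$ is defined unambiguously for every small cube $u$. We must show that these values extend uniquely to a tree-thin scaled map $F$ on $RX$.

Given $u$, the Lebesgue covering lemma provides an $m$ for which the parts $u_a$ of order $m$ are small. Iterating \eqref{scale} forces
\[
F_k(u)=[f_{k+m}(u_a)].
\]
This composite is defined, because $f_{k+m}$ preserves the faces of small cubes. By \eqref{scale} for the $u_a$ and the interchange law, it is unchanged when $m$ increases. So we may take it as the definition of $F_k(u)$, and it extends $f_k$.

A face of a composite is the composite of the faces on that side, and a composite of elements degenerate in direction $i$ is the degeneracy of the corresponding composite. So $F_k$ is a cubical map. Grouping the parts of order $m+1$ according to the part of order 1 which contains them gives \eqref{scale} for $F$. If $u$ is tree-like of dimension at least 2, so are the $u_a$, and $F_k(u)$ is a composite of thin elements. This proves the theorem for $\varrho$. For $\varrho'$ omit the last step.
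\end{proof}

The reflection in (F4) preserves colimits. With Theorem \ref{compare} we obtain:

\begin{corollary}
The functor $X\mapsto\varrho(X)^{(2)}$ extends $\hdg$ to all spaces, and makes \eqref{coeq} a coequaliser of double groupoids with connections. For Hausdorff spaces this is \cite[Theorem 4.1]{BKP}.
\end{corollary}

Crossed complexes do not model all homotopy types, but simplicial groupoids do. Dwyer and Kan \cite{DK} give them a model structure in which every object is fibrant. Weak equivalences are detected on components and on the homotopy of the vertex groups. The loop groupoid functor $\mathsf G$ from simplicial sets is a left Quillen equivalence.

\begin{theorem}\label{simp}
There is a functor $E$ from spaces to simplicial groupoids such that $E(X)$ is naturally weakly equivalent to the loop groupoid of the singular complex of $X$, and \eqref{coeq} is always a coequaliser.
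\end{theorem}

\begin{proof}
We use semi-simplicial sets, regarded as simplicial sets by freely adjoining degeneracies. Let $SX$ be the singular one. Barycentric subdivision gives a natural map $\sd SX\to SX$. It is a weak equivalence, since both realisations map to $X$ by compatible weak equivalences.

Choose morphisms $\mathsf G\Delta^n\to\mathsf G\sd\Delta^n$ compatible with faces, by induction on $n$. This is possible because $\mathsf G\partial\Delta^n\to\mathsf G\Delta^n$ is a cofibration and $\mathsf G\sd\Delta^n$ is fibrant and weakly contractible. They give a natural morphism $\mathsf GK\to\mathsf G\sd K$, which is a weak equivalence by induction on skeleta and the gluing lemma. Composing, we get a natural weak equivalence $\sigma:\mathsf GSX\to\mathsf GSX$. For $K\subseteq SX$ closed under subdivision, let $\mathsf G^\infty K$ be the colimit of $\mathsf GK$ under iteration of $\sigma$. Put $E(X)=\mathsf G^\infty SX$. Then $\mathsf GSX\to E(X)$ is a weak equivalence.

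Let $K_m\subseteq SX$ consist of the simplices whose $m$-fold subdivision is made of small simplices. Then $K_0$ is the coequaliser of $\bigsqcup S(U\cap V)\rightrightarrows\bigsqcup SU$, so the coequaliser of $a,b$ is $\mathsf G^\infty K_0$. Since $\sigma$ takes $\mathsf GK_{m+1}$ to $\mathsf GK_m$, each $\mathsf G^\infty K_m\to\mathsf G^\infty K_{m+1}$ is an isomorphism. As $SX=\bigcup K_m$, the theorem follows.
\end{proof}

\section{Quotients of the singular cubical complex}

We now show that the index $k$ in a scaled map cannot be dispensed with. A function $\phi$ from the singular squares of $X$ to an abelian group is \emph{additive} if $\phi(u+_iv)=\phi(u)+\phi(v)$ for $i=1,2$. No continuity is assumed. Such a function vanishes on degenerate squares, as these satisfy $u=u+_iu$ for some $i$.

For a singular 3-cube $c$ we define a formal sum of ten squares, in the variables $(s,t)$:
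\begin{align*}
\beta(c)={}&\sum_{i=0,1}(-1)^{i+1}\bigl(c(s,t,i)-c(i,t,s)-c(s,i,t)\bigr)\\
&-\sum_{i,j=0,1}(-1)^{i+j}\,c(i,j,\max(s,t)).
\end{align*}
It is a form of the boundary of $c$, with connections inserted along four edges.

\begin{theorem}\label{rigid}
For every space $X$, every additive $\phi$ and every singular $3$-cube $c$ in $X$, we have $\phi(\beta(c))=0$. In particular, $\phi$ takes the same value on squares which are homotopic rel boundary.
\end{theorem}

The second statement follows from the first: for such a homotopy all terms of $\beta(c)$ other than the two ends are degenerate. For example, if a smooth 2-form on $\mathbb R^3$ is not closed, its integral has no additive extension from smooth to continuous squares.

\begin{corollary}\label{nogo}
Let $q:RX\to G$ be a cubical map to an $\omega$-groupoid which preserves connections and compositions. Then $q(u)$ is thin for every cube $u$ of dimension $n\geq3$. If $q$ is surjective, then $G$ is 2-dimensional, and so $H_n(\gamma G,x)=0$ for $n\geq3$.
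\end{corollary}

\begin{proof}
Composing $q$ with the map induced by $u$, we may assume $X=I^n$. By (F1), the groups $(\gamma G)_n(qx)$ form a local system on $X$, which we trivialise. By (F2), $\phi=\Phi q$ is then an additive function of $n$-cubes which vanishes on degenerate cubes and on connections.

Write $n$-cubes as $v(s,t,\mathbf y)$ with $\mathbf y\in I^{n-2}$, and so as squares in the space of maps $I^{n-2}\to X$. Theorem \ref{rigid} gives $\phi(\beta(c))=0$ for every $(n+1)$-cube $c(r_1,r_2,r_3,\mathbf y)$, where $\beta$ is formed in the first three variables.

First take $c=v(\max(r_1,r_2),r_3,\mathbf y)$. All but two terms of $\beta(c)$ are degenerate or connections, and we get
\[
\phi(v(t,s,\mathbf y))=-\phi(v(s,t,\mathbf y)).
\]
Next take $c=u(r_1,r_2,\max(r_3,y_1),y_2,\ldots,y_{n-2})$. The term $c(s,t,0,\mathbf y)$ is $u$. Every other term is degenerate, a connection, or a connection with $s$ and $t$ exchanged. So $\phi(u)=0$, and $q(u)$ is thin.
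\end{proof}

Thus no such quotient of $R(S^3)$ has the group $H_3(S^3)$, whatever notion of thin homotopy is used to define it.

\section{Proof of Theorem \ref{rigid}}\label{proof}

In this section squares are maps $I^2\to\mathbb R^3$, with the supremum norm. Sums of squares are always formal, and are called \emph{chains}. We write $u^0,u^1$ for the lower and upper halves of $u$ in a given direction $i$, so that $u=u^0+_iu^1$. Let $\equiv$ be congruence modulo the chains $u-u^0-u^1$, for both directions. Degenerate squares are congruent to 0, and continuous self-maps of $\mathbb R^3$ preserve $\equiv$.

Put $x=\beta(\iota)$, where $\iota:I^3\to\mathbb R^3$ is the inclusion. Every singular cube $I^3\to X$ extends to $\mathbb R^3$, so it is enough to prove $x\equiv0$.

The plan is as follows. The chain $x$ is congruent to the sum of eight copies of itself of half the size. So an approximate derivation of $x\equiv0$ yields a longer one with half the error. We shall find a fixed finite form of derivation in which this longer one can be encoded, and then apply the contraction principle.

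\subsection{Cones}

For a path $e$, let $\lambda^-e$ and $\lambda^+e$ be the squares $(s,t)\mapsto s\,e(t)$ and $(s,t)\mapsto(1-s)e(t)$. Define
\[
H_1u=(\lambda^-\partial_1^-u+_1u)+_1\lambda^+\partial_1^+u,\qquad N_1u=\lambda^-\partial_1^-u+_1\lambda^+\partial_1^-u,
\]
and define $H_2,N_2$ likewise in direction 2. These are linear operators of norm at most 1. Those in direction 1 act separately on each line $t=\text{constant}$, and so commute with the operators, and with halving, in direction 2. If $L_i\in\{H_i,N_i\}$, then $L_1L_2u$ vanishes on $\partial I^2$. On chains put $K_i=H_i-N_i$ and $K=K_1K_2$.

Let $w$ be a square, halved in direction 1, and let $e_j=w(j/2,\cdot)$. The six terms of $K_1(w-w^0-w^1)$ are cut into strips as follows, with the positive terms on the left:
\begin{equation}\label{strips}
\begin{array}{ll@{\qquad}ll}
H_1w:&\lambda^-e_0,\ w^0,\ w^1,\ \lambda^+e_2&N_1w:&\lambda^-e_0,\ \lambda^+e_0\\
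N_1w^0:&\lambda^-e_0,\ \lambda^+e_0&H_1w^0:&\lambda^-e_0,\ w^0,\ \lambda^+e_1\\
N_1w^1:&\lambda^-e_1,\ \lambda^+e_1&H_1w^1:&\lambda^-e_1,\ w^1,\ \lambda^+e_2.
\end{array}
\end{equation}
The same eight strips occur on both sides, in positions independent of $w$. The same holds in direction 2. In particular $K_1$ and $K_2$ preserve $\equiv$.

Put $y=Kx$, regarded as a list of forty signed squares. Let $\theta_1,\ldots,\theta_8$ be the maps $v\mapsto(v+e)/2$ of $\mathbb R^3$, for $e\in\{0,1\}^3$.

\begin{lemma}\label{self}
We have $y\equiv x\equiv\sum_a\theta_ay$.
\end{lemma}

\begin{proof}
Cutting into strips gives $K_iu\equiv u+\lambda^+(\partial_i^+u-\partial_i^-u)$, with the cone taken in direction $i$. Apply $\partial_1^+-\partial_1^-$ to $\beta(c)$. The edges of the terms $c(s,t,i)$ cancel those of the terms $c(i,t,s)$. The edges of the terms $c(s,i,t)$ cancel those of the connections, apart from constant paths. The same is true for $\partial_2^+-\partial_2^-$, with $c(i,t,s)$ and $c(s,i,t)$ exchanged. The cone on a constant path is degenerate. So $K_ix\equiv x$ for $i=1,2$, and hence $y\equiv x$.

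Next, $\beta(c+_ic')\equiv\beta(c)+\beta(c')$ for $i=1,2,3$. Indeed, a term either cancels along the common face or is a composite of the corresponding terms for $c$ and $c'$. The one exception is a connection when $i=3$. Its four quarters are the two corresponding connections and two degenerate squares. Hence $x\equiv\sum_a\theta_ax\equiv\sum_a\theta_ay$.
\end{proof}

\subsection{Systems of equations}

A \emph{box} is a product of two subintervals of $I$ of the form $[j2^{-k},(j+1)2^{-k}]$. Given a finite set of \emph{unknowns}, a \emph{piece} is a symbol $s|B$, with $s$ an unknown and $B$ a box. We write $s$ for $s|I^2$. The halves of a piece are pieces.

A \emph{system} consists of finitely many unknowns and finitely many \emph{equations} $\ell=r$ between pieces. Its \emph{group} is the abelian group generated by the pieces, with relators $t-t^0-t^1$ for all pieces $t$ and both directions, and $\ell-r$ for all equations. In this group a piece is the sum of the parts of any partition of it into boxes. To \emph{discard} a piece $t$ is to add the equations $t=t^0$ and $t=t^1$, in direction 1. These make $t$ zero in the group, and they are satisfied by a constant square.

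Let $w=\sum\epsilon_\nu w_\nu$ be a list of signed squares. A \emph{system for $w$} has distinct \emph{marked} unknowns $s_\nu$ such that $\sum\epsilon_\nu s_\nu=0$ in its group. An \emph{assignment} $z$ gives a square to each unknown, with $z(s_\nu)=w_\nu$. It extends to pieces by restriction and rescaling. Assignments form a nonempty complete metric space under the supremum distance. The \emph{defect} of $z$ is the largest value of $\|z(\ell)-z(r)\|$ over the equations.

Then $w\equiv0$ if and only if some system for $w$ has an assignment of defect 0. For such an assignment defines a homomorphism from the group of the system to chains modulo $\equiv$. Conversely, a congruence involves finitely many squares; take an unknown for each occurrence, and record as equations which are equal and which are halves of others.

By Lemma \ref{self} we can fix a system $\Theta$ for $x-\sum_a\theta_ay$, with an assignment of defect 0. Given a system $\Sigma$ for $y$, adjoin eight copies of $\Sigma$ to $\Theta$. Identify the marked unknowns of the $a$th copy with those of $\Theta$ for $\theta_ay$. The result is a system $\Sigma^+$ for $x$. An assignment $z$ of $\Sigma$ gives an assignment $z^+$ of $\Sigma^+$, equal to the fixed one on $\Theta$ and to $\theta_az$ on the $a$th copy. By construction,
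\begin{equation}\label{half}
z\mapsto z^+\quad\text{halves distances and defects.}
\end{equation}

\subsection{Reversible flowcharts}

A \emph{flowchart} has finitely many counters, with values in $\mathbb N$, and finitely many directed wires and nodes. There are two sorts of node.
\begin{itemize}
\item A \emph{fork} on a counter has one incoming wire and two outgoing wires, labelled $0$ and $+$. If the counter is zero, control leaves by $0$. Otherwise the counter is decreased by 1 and control leaves by $+$.
\item A \emph{join} is a fork with the arrows reversed. Arrival by $0$ is allowed only when the counter is zero, and arrival by $+$ increases the counter by 1.
\end{itemize}
Each end of a wire is attached to at most one node. Free ends are \emph{entries} or \emph{exits}. A join whose wire $0$ is an unused entry serves as an increment.

A \emph{state} is a wire together with values of the counters. A state has at most one successor and at most one predecessor. Hence runs starting from different entry states are disjoint, and no such run repeats a state. Reversing all arrows gives the \emph{mirror} flowchart, which performs the inverse computation.

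The following is a form of the theorems of Bennett \cite{Be} and Morita \cite{Mor}. We include their argument, as we need several entries and exits.

\begin{lemma}\label{machine}
Let $P,P'$ be nonempty finite sets, and let $f$ be a partial injection from $P\times\mathbb N$ to $P'\times\mathbb N$ such that $f$ and $f^{-1}$ are computable. There is a flowchart with two counters, having $P$ among its entries and $P'$ among its exits, which runs from $(\alpha;2^n,0)$ to $(\alpha';2^{n'},0)$ whenever $f(\alpha,n)=(\alpha',n')$. At any chosen members of $P$ and $P'$ the roles of the two counters may be exchanged.
\end{lemma}

\begin{proof}
Take a join on a counter $\eta$, followed by $c$ forks on a counter $\xi$. Lead the wire $+$ of each fork to the next, and that of the last back to the wire $+$ of the join. Entered by the wire $0$ of the join with $(\xi,\eta)=(ct+d,0)$, where $0\leq d<c$, this loop leaves by fork number $d$, counted from 0, with $(0,t)$. For $c=1$ it transfers one counter to another, which accounts for the last assertion. With an increment inserted, and followed by a transfer back, it copies a counter. For general $c$, a transfer back at each exit gives a routine $\mathrm{Div}_c$, which takes $ct+d$ to $t$ at exit $d$. Let $\mathrm{Mul}_c$ be its mirror.

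Code $P\times\mathbb N$ and $P'\times\mathbb N$ by $\mathbb N$, using $\mathrm{Mul}_{|P|}$ at the start and $\mathrm{Div}_{|P'|}$ at the end. Every partial computable function is computed by a register machine \cite{Mi}, that is, by a diagram of forks, increments and unrestricted mergers of two wires. In a register machine for $f$, replace each merger by $\mathrm{Mul}_2$ on a new counter. This gives a flowchart. Run it, copy the output to a further counter, and run its mirror. The effect is $(m,0)\mapsto(m,f(m))$, with all other counters zero at both ends. In the same way we obtain $(0,m')\mapsto(f^{-1}(m'),m')$. The first of these, followed by the mirror of the second and a transfer, takes $m$ to $f(m)$ and leaves the other counters zero.

Finally, represent counters $(m_1,\ldots,m_k)$ by the pair $(\prod\ell_i^{m_i},0)$, where $\ell_1=2,\ell_2,\ldots$ are the primes. Replace a fork on counter $i$ by $\mathrm{Div}_{\ell_i}$, with exit 0 as its wire $+$. Lead each exit $d\neq0$ to entry $d$ of a copy of $\mathrm{Mul}_{\ell_i}$, whose exit is the wire $0$. Replace joins by the mirror of this arrangement.
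\end{proof}

\subsection{The system of a flowchart}

Let $\Sigma'$ be a system for $x$. A \emph{bubble} is a symbol $L_1L_2t$, with $t$ a piece of $\Sigma'$ and $L_i\in\{H_i,N_i\}$. Under an assignment it denotes a square which vanishes on $\partial I^2$. A \emph{block} is one of the following sums of bubbles, or its negative:
\begin{description}
\item[type 0:] $L_1L_2\ell-L_1L_2r$, where $\ell=r$ is an equation;
\item[type 1:] $K_1L_2(t-t^0-t^1)$, with halves in direction 1;
\item[type 2:] $L_1K_2(t-t^0-t^1)$, with halves in direction 2.
\end{description}
The \emph{kind} of a block is its type together with its sign. Each of the six kinds has two or six signed positions for its terms. We call these 28 positions, together with one for each of the forty terms of $y$, the \emph{ports}. Let $P$ and $P'$ be the sets of positive and negative ports. They do not depend on $\Sigma'$.

The marked sum $\sum\epsilon_\nu s_\nu$ of $\Sigma'$ is a combination of relators. Applying $K$ formally gives an identity
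\[
\sum\epsilon_\nu Ks_\nu+b_1+\cdots+b_m=0
\]
in the free abelian group on bubbles, where the $b_j$ are blocks. Its terms therefore cancel in pairs. Call such an identity, with a choice of pairing, a \emph{table} of $\Sigma'$. A table can be computed from $\Sigma'$ by exhaustive search.

Fix $p\in\mathbb N$. Give each term of the table a \emph{label} $(\alpha,n)$, where $\alpha$ is its port and $n=2^p(2j+1)$. Here $j$ is the number of its block, and $j=0$ for the terms of $\sum\epsilon_\nu Ks_\nu$. The \emph{state} of the term is $(\alpha;0,2^n)$ if its block has type 1, and $(\alpha;2^n,0)$ otherwise.

Now let $M$ be any two-counter flowchart with $P$ among its entries and $P'$ among its exits. We define a system $\Sigma(M,p)$, which does not depend on $\Sigma'$. Put $I_m=[2^{-m-1},2^{-m}]$. The state $(q;m_1,m_2)$ will correspond to the box $I_{m_1}\times I_{m_2}$ of the unknown $q$. The unknowns are the wires of $M$ and forty marked unknowns. The equations are these.
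\begin{enumerate}[(a)]
\item At a fork or join on counter $i$, let $q_0,q_+$ be the labelled wires and $q$ the third wire. With halves in direction $i$, impose $q^0=q_+$ and $q^1=(q_0)^1$, and discard $(q_0)^0$. Discard every wire with a free end which is not a port.
\item For a port $\alpha$ with wire $q_\alpha$, put $\bar q_\alpha=q_\alpha|B$. Here $B=I_0\times I$ for type 1, $B=I\times I_0$ for types 0 and 2, and $B=I_{2^n}\times I_0$ with $n=2^p$ for the terms of $y$. Cut the rest of $q_\alpha$ into boxes and discard them.
\item For each kind of type 0, equate the two pieces $\bar q_\alpha$. For each kind of type 1 or 2, impose on the six pieces $\bar q_\alpha$ the eight equations between strips given by \eqref{strips}, in the appropriate direction. For each term of $y$, equate $\bar q_\alpha$ with the corresponding marked unknown.
\end{enumerate}

This is a system for $y$. Indeed, in its group (a) gives $q=q_0+q_+$ at each node. Summing over the nodes gives $\sum_{P}q_\alpha=\sum_{P'}q_\alpha$. By (b), $q_\alpha=\bar q_\alpha$. By (c), the signed sum over the ports of each kind is zero. What remains is the signed sum of the marked unknowns.

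\begin{lemma}\label{encode}
Suppose that $M$ runs from the state of each positive term of the table of $\Sigma'$ to the state of its partner. Then there is a map from assignments of $\Sigma'$ to assignments of $\Sigma(M,p)$ which increases neither distances nor defects.
\end{lemma}

\begin{proof}
Let $z'$ be an assignment of $\Sigma'$. Each pair of terms has a run, and a bubble which denotes a square under $z'$. For every state $(q;m_1,m_2)$ of the run, place a rescaled copy of this square in the box $I_{m_1}\times I_{m_2}$ of $q$. Make the wires zero elsewhere, and give the marked unknowns their prescribed values. No box is used twice, only finitely many are used, and the inserted squares vanish on their boundaries. So we have an assignment. Distances do not increase, since the operators $L_1L_2$ have norm at most 1.

Rescaling the lower half of $I$ takes $I_{m+1}$ to $I_m$, and the upper half is $I_0$. Every run begins and ends at a port, and in between passes through nodes according to their rules. Hence the equations (a) hold exactly. The wire of a port is visited only in the states of its terms, so the equations (b) hold exactly. So do those for the marked unknowns, because the terms of $\sum\epsilon_\nu Ks_\nu$ denote the terms of $y$.

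Consider a kind of type 1. Its blocks denote $\pm K_1(w_j-w_j^0-w_j^1)$, where each $w_j$ has the form $L_2z'(t)$ and so vanishes on $I\times\partial I$. Let $w$ be the square which is $w_j$ on $I\times I_{2^n}$, for $n=2^p(2j+1)$, and zero elsewhere. The six pieces $\bar q_\alpha$ then denote the six terms of $K_1(w-w^0-w^1)$. So the strip equations hold exactly. Type 2 is symmetrical.

For a kind of type 0, the two pieces $\bar q_\alpha$ carry $L_1L_2z'(\ell)$ and $L_1L_2z'(r)$ in corresponding strips, for various equations $\ell=r$, and are zero elsewhere. Their distance is at most the defect of $z'$.
\end{proof}

\subsection{The fixed point}

List effectively all two-counter flowcharts with the given ports, as $M_0,M_1,\ldots$, and put $\Sigma_p=\Sigma(M_p,p)$. From $p$ we can compute the finite combinatorial object $\Sigma_p^+$, and then a table of it, which we label using $p$. Let $f$ take the label of each positive term of each of these tables to the label of its partner. The number $n$ in a label determines $p$. So $f$ is a partial injection from $P\times\mathbb N$ to $P'\times\mathbb N$, and both $f$ and $f^{-1}$ are computable.

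Apply Lemma \ref{machine} to $f$, exchanging the counters at the ports of type 1. The resulting flowchart is $M_p$ for some $p$. For this $p$, Lemma \ref{encode} applies to $\Sigma'=\Sigma_p^+$, and takes its assignments to assignments of $\Sigma_p$ itself.

Composing with \eqref{half}, we obtain a self-map of the space of assignments of $\Sigma_p$ which multiplies distances and defects by at most $1/2$. By the contraction principle it has a fixed point. The defect of the fixed point is at most half of itself, and so is zero. Hence $y\equiv0$, and by Lemma \ref{self} $x\equiv0$. This proves Theorem \ref{rigid}. \hfill$\square$

\section{Future directions}

We leave the following questions open.
\begin{enumerate}[A)]
\item The product of a tree-like square and a path need not be tree-like. Is there nevertheless a natural morphism $\varrho(X)\otimes\varrho(Y)\to\varrho(X\times Y)$? This bears on the questions about homotopies and enrichment raised in \cite{BKP}.
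\item Theorem \ref{rigid} fails for Lipschitz squares in $\mathbb R^3$, as the integral of a 2-form shows. For which H\"older exponents does it hold?
\item Corollary \ref{nogo} uses continuous cubes of very low regularity. For a smooth manifold, is there an $\omega$-groupoid of classes of piecewise smooth cubes which satisfies both Theorem \ref{type} and Theorem \ref{vk}?
\end{enumerate}

\end{document}
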